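\documentclass[12pt]{iopart}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\beqn}{\begin{eqnarray}}
\newcommand{\eeqn}{\end{eqnarray}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title[Scaling of the Kuramoto model on random networks]{Critical scaling of the Kuramoto model on random networks and its leading correction due to sparseness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the synchronization transition of the noiseless Kuramoto model with Gaussian frequencies on Erd\H os-R\'enyi graphs of mean degree $k$, where simulations have left the order-parameter exponent undecided. For large $k$, either fixed or growing with the size, we prove that the order parameter relaxes from the synchronized state according to an explicit scaling function with $\beta=\delta=1/2$ and $\nu_{\parallel}=1$, up to times that grow as a power of $k$. We also prove that, for every initial state, its mean square over an infinite time exceeds Kuramoto's self-consistent value by at most $O(k^{-1/6})$ on sparse graphs. Finally, we calculate the first order of the $1/k$ expansion by a perturbative method which is not rigorous. It gives the critical coupling $kK_c=\sqrt{8/\pi}\,(1+0.268/k)$ and shows that the delayed reaction of the neighbors produces a quadratic term in the amplitude equation. This term, absent for all-to-all coupling, pushes the effective exponents above their mean-field values, as seen in the simulations.
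\end{abstract}

\maketitle

\section{Introduction}

Oscillators with different natural frequencies can adopt a common rhythm when they interact, as neurons, chemical oscillators and generators of a power grid do \cite{pikovsky}. The standard description of this phenomenon is the model of Kuramoto \cite{kuramoto}. With all-to-all coupling and infinitely many oscillators, it has a continuous transition with the mean-field exponents $\beta=1/2$ and $\nu_{\parallel}=1$ \cite{kuramoto,oa}. For this continuum limit, the local bifurcation picture has been proved, as has the global stability of incoherence up to the threshold for Gaussian frequencies \cite{chiba,dietert}. Much less is known about finite systems at long times when coupling and disorder are of comparable strength \cite{strogatz,df}.

On sparse random networks, the critical behavior has been explored mainly by the annealed approximation and by simulations \cite{um,jko,ok}. Juh\'asz, Kelling and \'Odor \cite{jko} integrated the model on Erd\H os-R\'enyi (ER) graphs with mean degree $k=4$ and up to $2^{27}$ nodes. They located the transition in the range $0.4817<K_c<0.483$ and found correlation exponents compatible with mean-field theory. The effective decay exponent of the order parameter, however, rose above $0.7$ before turning down, whereas for all-to-all coupling it approaches $1/2$ from below \cite{choi}. They left open the asymptotic value, as well as the behavior on graphs between the sparse and the complete ones.

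The available theory does not reach these questions. For graphs with a diverging degree, convergence to the continuum limit is known on fixed time intervals \cite{cm,medvedev,or}. The error bounds grow exponentially in time, which is a severe restriction at a critical point. Longer times have been treated for identical oscillators with noise \cite{coppini}. At a finite degree, the dynamical cavity equations are exact at finite times, but they are equations for distributions of entire trajectories \cite{metz}. An upward shift of the threshold has been obtained by modelling the fluctuations of the local field as a noise \cite{roh}.

In this work, we treat the model of Ref. \cite{jko} with $1/k$ as a small parameter. We prove an upper bound on the time-averaged order parameter, which holds for arbitrarily long times and tends to Kuramoto's solution for large $k$. We then prove the dynamical scaling law, with its scaling function and amplitudes, in a time window that grows as a power of $k$. Both statements concern finite, quenched graphs, from a large constant degree up to the complete graph. To our knowledge, the first is new even for the latter. Lastly, we calculate the first order in $1/k$ perturbatively and identify a mechanism for the overshoot of the effective exponents.

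Section \ref{sec:model} introduces the model and recalls the scaling hypothesis. The three results are stated and derived in sec. \ref{sec:results}. In sec. \ref{sec:discussion} they are compared with the simulations and their limitations are discussed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The model}
\label{sec:model}

Each pair of $N\ge 3$ nodes is linked independently with probability $k/(N-1)$, where $1\le k\le N-1$. With the adjacency matrix $A$, the phases obey
\be
\dot\phi_j=\omega_j+K\sum_l A_{jl}\sin(\phi_l-\phi_j).
\label{model}
\ee
The frequencies are independent, with density $g(\omega)=e^{-\omega^2/2}/\sqrt{2\pi}$ and characteristic function $G(t)=e^{-t^2/2}$. The order parameter is $R=|Z|$, where $Z=N^{-1}\sum_je^{i\phi_j}$. We use the notation
\be
J=kK,\qquad c=\sqrt{\pi/2},\qquad J_0=2/c,\qquad \Delta=J/J_0-1 .
\ee
Throughout, $J$ lies in a fixed compact subinterval of $(0,\infty)$ with $J_0$ in its interior. Constants denoted by $C$ or implied by $O(\cdot)$ may depend on this interval, but not on $N$, $k$ or time.

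According to the scaling hypothesis, a large system started with equal phases has $R\simeq t^{-\delta}\tilde R(\Delta t^{1/\nu_{\parallel}})$, where $\delta=\beta/\nu_{\parallel}$ and $\Delta$ is measured from the critical point. Deviations from this form are described by $\delta_{\rm eff}=-d\ln R/d\ln t$ at criticality and by $\beta_{\rm eff}=d\ln R/d\ln\Delta$ in the stationary state. In Kuramoto's theory, the stationary value $R_K$ vanishes for $J\le J_0$, and otherwise solves
\be
\frac1J=f(J^2R_K^2),\qquad f(h^2)=\int_{-1}^1g(hx)\sqrt{1-x^2}\,dx .
\label{kur}
\ee
Here $f(0)=1/J_0$ and $f'<0$, and $R_K^2\simeq\pi\Delta$ for small positive $\Delta$.

We will compare the network with independent oscillators in a continuous complex field $H(t)$,
\be
\dot\theta=\omega+\im(He^{-i\theta}).
\label{theta}
\ee
For $z=e^{i\theta}$, this is the case $\lambda=\omega$ of the Riccati equation
\be
\dot z=i\lambda z+\frac12(H-\overline Hz^2).
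\label{ric}
\ee
For $\im\lambda\ge0$ the unit disc is invariant, and the solution $z(t;\lambda)$ with $z(0;\lambda)=1$ is analytic in $\lambda$, a property exploited in Ref. \cite{oa}. We write
\be
F[H](t)=\int g(\omega)z(t;\omega)\,d\omega .
\ee

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analytical results}
\label{sec:results}

\subsection{Fluctuations of the local field}

With $H=JZ$ and $B_{jl}=A_{jl}-k/N$, Eq. (\ref{model}) takes the form
\be
\fl
\dot\phi_j=\omega_j+\im(He^{-i\phi_j})+\eta_j,\qquad
\eta_j=\frac Jk\sum_lB_{jl}\sin(\phi_l-\phi_j).
\label{eta}
\ee
Let
\be
\kappa=\min(k,N/\ln N),\qquad \epsilon=\kappa^{-1/3},
\ee
so that $\kappa=k$ for large sparse graphs. We call a sample of the graph and the frequencies {\it typical} if it has the following two properties. For every function $\psi$ of finite total variation ${\rm TV}(\psi)$,
\be
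\Big|\frac1N\sum_j\psi(\omega_j)-\int g\psi\,d\omega\Big|\le\kappa^{-1/2}\,{\rm TV}(\psi),
\label{typ1}
\ee
and, for every configuration of the phases,
\be
\frac1N\sum_j\Big(\sqrt{\epsilon^2+\eta_j^2}-\epsilon\Big)\le C\epsilon^2 .
\label{typ2}
\ee
We first show that a sample is typical with probability $1-O(N^{-2})$. The proofs of the two theorems below are then deterministic.

The empirical distribution function of $N$ independent variables deviates somewhere from the true one by more than $x$ with probability at most $2e^{-2Nx^2}$ \cite{massart}. Taking $x=\kappa^{-1/2}$ and integrating by parts gives Eq. (\ref{typ1}).

For Eq. (\ref{typ2}), equip $\mathbb R^N$ with the norm $\|x\|=(kN\sum_jx_j^2)^{1/2}+N\max_j|x_j|$. For fixed $x$ and $v\in\{-1,1\}^N$, the mean of $x^TBv$ is at most $2N\max|x_j|$. Its fluctuating part is a sum of independent terms, one for each pair of nodes. They are bounded by $2\max|x_j|$ and have total variance at most $2k\sum x_j^2$. By Bernstein's inequality, $x^TBv\le8\|x\|$ except with probability $e^{-4N}$. The unit ball of any norm has a $1/2$-net of at most $5^N$ points. A union bound over the net and over $v$, followed by convexity in $v$, gives
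\[
x^TBv\le16\|x\|\quad\mbox{for all }x\in\mathbb R^N,\ v\in[-1,1]^N,
\]
except with probability $e^{-N}$.

Now put $x_j=\eta_j/\sqrt{\epsilon^2+\eta_j^2}$ and $\sigma^2=N^{-1}\sum x_j^2$. Expanding the sine in Eq. (\ref{eta}) into two products, we get $N^{-1}\sum x_j\eta_j\le32J(\sigma k^{-1/2}+k^{-1})$. Moreover,
\[
\sqrt{\epsilon^2+\eta_j^2}=x_j\eta_j+\epsilon\sqrt{1-x_j^2}\le x_j\eta_j+\epsilon-\epsilon x_j^2/2 .
\]
Maximizing over $\sigma$ bounds the left side of Eq. (\ref{typ2}) by $C/(k\epsilon)\le C\epsilon^2$.

This also covers the two ensembles simulated in Ref. \cite{jko}. Fixing the number of links at its most probable value $kN/2$ multiplies the exceptional probability $e^{-N}$ by at most $N^2$. Adding a square lattice to the graph changes each $\eta_j$ by at most $4J/k$, which preserves Eq. (\ref{typ2}).

\subsection{The time-averaged order parameter}

Let $\langle\cdot\rangle_T$ denote the average over $0\le t\le T$.

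\medskip\noindent
{\bf Theorem 1.} {\it For a typical sample, any initial phases and any $T>0$,
\be
\langle R^2\rangle_T\le R_K^2+C\sqrt{E_1},\qquad E_1=\kappa^{-1/3}+\frac{\ln(2\kappa)}T .
\label{thm1}
\ee
If $\Delta<0$, then also $\langle R^2\rangle_T\le CE_1/|\Delta|$.}
\medskip

The idea of the proof is that $JR^2$ is the average of the local contraction rates $\re(\overline He^{i\phi_j})$, and that the contraction rate obeys a sum rule in $\omega$, however irregular $H(t)$ is. The tools are borrowed from the spectral theory of one-dimensional operators: the complex Lyapunov exponent \cite{jm,ds} and the trace formula for the Dirac system \cite{ft}. We derive the finite-time versions that we need.

Fix the actual field $H=JZ$ on $[0,T]$ and put $h^2=\langle|H|^2\rangle_T$. For $\im\lambda\ge0$, solve backwards in time
\be
\dot u=-i\lambda u-\frac12(\overline H-Hu^2),\qquad u(T)=0 .
\ee
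Then
\be
\frac{d|u|^2}{dt}=2|u|^2\,\im\lambda-(1-|u|^2)\,\re(Hu),
\label{umod}
\ee
so $|u|<1$, and $L(\lambda)=\langle Hu\rangle_T$ is bounded and analytic. Dividing Eq. (\ref{umod}) by $1-|u|^2$ and integrating shows that $\re L\ge0$. We define
\[
\gamma(\omega)=\re L(\omega+i\epsilon).
\]
As $y\to\infty$, $yu(t;iy)\to\overline H(t)/2$ boundedly for $t<T$, and hence $yL(iy)\to h^2/2$. The Poisson formula for the half-plane $\im\lambda>\epsilon$ and monotone convergence give the sum rule
\be
\int\gamma\,d\omega=\frac\pi2h^2 .
\label{sumrule}
\ee

Next, take $\lambda=\omega_j+i\epsilon$ and $x=ue^{i\phi_j}$. Direct differentiation of $x$ gives
\be
\overline He^{i\phi_j}=Hu+(\epsilon+i\eta_j)\frac{2x}{1+x}-2\frac d{dt}\ln(1+x).
\label{identity}
\ee
The point $2x/(1+x)$ lies on the circle with center $-q=-2|u|^2/(1-|u|^2)$ and radius $2|u|/(1-|u|^2)\le q+1$. The real part of the middle term is therefore at most
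\[
\epsilon+(q+1)\Big(\sqrt{\epsilon^2+\eta_j^2}-\epsilon\Big).
\]
By Eq. (\ref{umod}), the radius cannot grow beyond $J/\epsilon$ in the backward evolution. Thus $q\le J/\epsilon$ and $|\ln|1+x||\le C\ln(2\kappa)$. Averaging the real part of Eq. (\ref{identity}) over nodes and time, and using Eq. (\ref{typ2}), we obtain
\[
\frac{h^2}J\le\frac1N\sum_j\gamma(\omega_j)+CE_1 .
\]
Since $\re L$ is non-negative and harmonic in the upper half-plane, $|\gamma'|\le\gamma/\epsilon$. Equations (\ref{typ1}) and (\ref{sumrule}) then yield
\be
\frac{h^2}J\le\int g\gamma\,d\omega+Ch^2\kappa^{-1/6}+CE_1 .
\label{balance}
\ee

It remains to show that a constant field maximizes the integral at given $h$:
\be
\int g\gamma\,d\omega\le h^2f(h^2).
\label{extremal}
\ee
For a solution of Eq. (\ref{theta}), the imaginary part of Eq. (\ref{identity}) with $\epsilon$ and $\eta_j$ set to zero reads
\[
\frac{\theta(T)-\theta(0)}T=\omega-\im L(\omega)-\frac2T\arg\big[1+u(0)e^{i\theta(0)}\big].
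\]
The left side increases with $\omega$, and the last term vanishes on averaging over $\theta(0)$. Hence $\omega-\im L(\omega)$ is increasing. Convolution with the Poisson kernel preserves this, so $\partial_\omega\im L(\omega+i\epsilon)\le1$.

For $s>0$, let $V(\lambda)=\sqrt{s^2-\lambda^2}+i\lambda$, with the root positive on the imaginary axis. As $V'=O(\lambda^{-2})$ in the upper half-plane, $\int L(\omega+i\epsilon)V'(\omega)\,d\omega=0$. Taking the imaginary part and integrating by parts, we find
\[
\int\gamma\,\im V'\,d\omega=\int_{-s}^s\sqrt{s^2-\omega^2}\;\partial_\omega\im L(\omega+i\epsilon)\,d\omega\le\frac\pi2s^2 .
\]
Here $\im V'=1$ for $|\omega|<s$, and $\im V'=1-|\omega|/\sqrt{\omega^2-s^2}$ otherwise. With Eq. (\ref{sumrule}) and $\gamma\ge0$, this gives
\be
\int_{|\omega|>s}\frac{|\omega|\,\gamma(\omega)}{\sqrt{\omega^2-s^2}}\,d\omega\ge\frac\pi2\max(h^2-s^2,0).
\label{tail}
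\ee
The semicircle $\gamma_h(\omega)=\sqrt{\max(h^2-\omega^2,0)}$ satisfies Eq. (\ref{sumrule}), and satisfies Eq. (\ref{tail}) with equality for all $s$. Finally, we have the Abel representation
\[
\fl
g(0)-g(\omega)=\int_0^{|\omega|}\frac{|\omega|\,\mu(s)\,ds}{\sqrt{\omega^2-s^2}},\qquad
\mu(s)=-\frac2\pi\int_0^{\pi/2}g'(s\sin\vartheta)\sin\vartheta\,d\vartheta\ge0,
\]
which can be checked on each term of the Taylor series of $g$. Integrating Eq. (\ref{tail}) against $\mu$ gives $\int[g(0)-g](\gamma-\gamma_h)\,d\omega\ge0$. Since $\gamma$ and $\gamma_h$ have the same integral and $\int g\gamma_h\,d\omega=h^2f(h^2)$, Eq. (\ref{extremal}) follows.

Equations (\ref{balance}) and (\ref{extremal}) turn Kuramoto's equation into an inequality for the finite network,
\be
h^2\big[1/J-f(h^2)\big]\le Ch^2\kappa^{-1/6}+CE_1 .
\label{kurineq}
\ee
For $h>JR_K$ the bracket is at least $(h^2-J^2R_K^2)/C$, which gives Eq. (\ref{thm1}). For $\Delta<0$ it is at least $(|\Delta|+h^2)/C$. The term $h^4/C$ then absorbs $Ch^2\kappa^{-1/6}$ at a cost $O(\kappa^{-1/3})$, which gives the second bound. \hfill$\square$

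\subsection{Relaxation from the synchronized state}

Define
\be
\rho(t,\Delta)=\left(\frac{\pi\Delta}{1-e^{-2c\Delta t}}\right)^{1/2},\qquad \rho(t,0)=\sqrt{c/t}.
\label{rho}
\ee

\medskip\noindent
{\bf Theorem 2.} {\it For every $M>0$ there is a constant $C$ with the following property. For a typical sample started from $\phi_j(0)=0$, and any $t>0$ with $\Delta t\ge-M$,
\be
\left|\frac{R(t)}{\rho(t,\Delta)}-1\right|\le CE_2,\qquad
E_2=\rho^2\ln(2+\rho^{-1})+\frac t{\kappa^{1/3}\rho^3},
\label{thm2}
\ee
whenever $CE_2\le1$.}
\medskip

The function $\rho$ has the scaling form with $\beta=\delta=1/2$ and $\nu_{\parallel}=1$. In particular, $R\simeq(\pi/2)^{1/4}t^{-1/2}$ for $\Delta=0$ and $1\ll t\ll\kappa^{2/15}$. For small $\Delta>0$, there is a plateau $R\simeq\sqrt{\pi\Delta}$ for $\Delta^{-1}\ll t\ll\kappa^{1/3}\Delta^{3/2}$.

The proof has four steps. We close the equation for $Z$ and reduce it to an amplitude equation. We then show that the synchronized state does excite the slow amplitude, which a local bifurcation analysis cannot decide. Finally we integrate the amplitude equation.

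\medskip\noindent
{\it (i) A closed equation.} We claim that
\be
Z=F[JZ]+\xi,\qquad|\xi(t)|\le C(1+t)\epsilon .
\label{closed}
\ee
Let $\theta(t;\omega)$ solve Eq. (\ref{theta}) with the actual field $H=JZ$ and $\theta(0)=0$. It increases with $\omega$, and $|\theta-\omega t|\le Jt$.

Split $\eta_j=\eta_j'+\eta_j''$, with $|\eta_j'|\le\epsilon$ and $|\eta_j''|=\max(|\eta_j|-\epsilon,0)$. By Eq. (\ref{typ2}) and Markov's inequality, $\int_0^t|\eta_j''|\,ds\le\epsilon$ for all but a fraction $Ct\epsilon$ of the nodes. For the nodes satisfying this bound, $\phi_j-\int\eta_j''$ obeys Eq. (\ref{theta}) with a time-dependent frequency within $\epsilon'=(1+J)\epsilon$ of $\omega_j$. The comparison principle gives
\[
\fl
|\phi_j(t)-\theta(t;\omega_j)|\le\epsilon+\psi(\omega_j),\qquad
\psi(\omega)=\theta(t;\omega+\epsilon')-\theta(t;\omega-\epsilon').
\]
Moving the shifts onto $g$ shows that $\int g\psi\,d\omega\le Ct\epsilon$. The frequencies with $|\omega|>\kappa^{1/6}$ have weight $O(\epsilon)$, both under $g$ and in the sample. Restricted to the remaining interval, $\psi$ and $e^{i\theta}$ have total variation at most $C(1+t)\kappa^{1/6}$, by the monotonicity of $\theta$. Applying Eq. (\ref{typ1}) to these two functions proves Eq. (\ref{closed}).

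\medskip\noindent
{\it (ii) The amplitude equation.} Suppose $|\xi|\le\xi_0$ on the time interval considered. We average the integral form of Eq. (\ref{ric}),
\be
z(t;\lambda)=e^{i\lambda t}+\frac12\int_0^te^{i\lambda(t-s)}\big[H-\overline Hz^2\big](s)\,ds,
\label{duhamel}
\ee
over the frequency. The result is a Volterra equation, whose linear part is that of Ref. \cite{smm}:
\beqn
Z=p*Z+S,\qquad S=G+\Delta\,p*Z+{\cal N}+\xi,\label{volterra}\\
{\cal N}(t)=-\frac12\int d\lambda\,g(\lambda)\int_0^te^{i\lambda(t-s)}\overline H(s)z(s;\lambda)^2\,ds .
\label{nonlin}
\eeqn
Here $*$ is the convolution on $[0,t]$, and $p=G/c$ is a probability density on $[0,\infty)$ with mean $1/c$. The $\lambda$ integral can be moved to any horizontal line in the upper half-plane. There, Eq. (\ref{ric}) and $|z|\le1$ imply
\be
|z(t;\lambda)|\le e^{-t\,\im\lambda}+\frac12\int_0^te^{-(t-s)\,\im\lambda}|H(s)|\,ds .
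\label{zbound}
\ee

The solution of Eq. (\ref{volterra}) is $Z=S+r*S$, with $r=p+p*p+\dots$. The Laplace transform $\tilde p(\sigma)$ is entire and $O(1/|\sigma|)$ in vertical strips. The only zero of $1-\tilde p$ with $\re\sigma\ge0$ is the simple one at the origin. Shifting the inversion contour for $\tilde r-\tilde p=\tilde p^2/(1-\tilde p)$ therefore gives $r(t)=c+O(e^{-4\alpha t})$ for some $\alpha>0$. We define
\[
\fl
a(t)=c\int_0^tS\,ds,\qquad m(t)=\max_{s\le t}e^{-\alpha(t-s)}|Z(s)|,\qquad D=|\Delta|m+m^3+\xi_0 .
\]
Note that $m(t)\ge e^{-\alpha t}$, and that $m(s)\le e^{\alpha(t-s)}m(t)$ for $s\le t$.

Take $\im\lambda=6\alpha$. Equations (\ref{zbound}) and (\ref{nonlin}) give $z=O(m)$ and ${\cal N}=O(m^3)$, while $G=O(m^5)$. Hence $S=O(D)$ and $Z-a=S+(r-c)*S=O(D)$. As $\dot a=cS$, it follows that $|Z(s)-Z(t)|\le Ce^{3\alpha(t-s)}D(t)$ for $s\le t$. This implies $p*Z=Z+O(D)$ and, through Eq. (\ref{duhamel}),
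\[
z(s;\lambda)=\frac{iH(t)}{2\lambda}+O\big(e^{3\alpha(t-s)}D(t)\big).
\]
We insert this in Eq. (\ref{nonlin}) and use $\int g\,(i/\lambda)^3d\lambda=\frac12\int_0^\infty s^2G\,ds=c/2$. The result is ${\cal N}=-(c/16)|H|^2H+O(m^2D)$. Since $cJ_0^3/16=1/\pi$,
\be
\fl
Z=a+O(D),\qquad
\dot a=c\Big(\Delta-\frac{|Z|^2}\pi\Big)Z+O\big((|\Delta|+m^2)D+\xi_0\big).
\label{amplitude}
\ee

\medskip\noindent
{\it (iii) The critical trajectory.} For fields bounded by a constant, Eq. (\ref{theta}) gives
\be
\big|F[H]-F[H']\big|(t)\le\int_0^te^{C(t-s)}|H-H'|(s)\,ds .
\label{lipschitz}
\ee
Thus $Z_0=F[J_0Z_0]$ has a unique solution, which is real by the symmetry of $g$. In this step, $H=J_0Z_0$ and $\Delta=\xi=0$. We first prove that
\be
Z_0(t)>\frac12e^{-6t}.
\label{positive}
\ee

Suppose $Z_0\ge0$ on $[0,t]$. Then $|\theta|\le|\omega|t$ whenever $|\omega|t\le\pi$. So $\cos\theta\ge1-\omega^2t^2/2$ for all $\omega$, and $Z_0(t)\ge1-t^2/2$. By continuity, this settles $t\le1$.

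For $t\ge1$, put $Q=\frac12\int_{t-1}^tH\,ds$, so that $0\le Q\le J_0/2<0.8$. Define the real function $P$ by
\[
\frac i\lambda z(t;\lambda)=\int_0^\infty P(s)e^{i\lambda s}ds .
\]
Since $z(t;0)=1$, the Paley-Wiener theorem shows that $P$ exists and that $1-P$ is square integrable. Averaging over the frequency gives
\be
Z_0(t)=\int_0^\infty P(s)w(s)\,ds,\qquad w(s)=se^{-s^2/2}.
\label{step}
\ee
Two solutions of Eq. (\ref{ric}) that lie in the unit disc on $[t-s,t]$ differ at time $t$ by at most $2e^{(J_0-\im\lambda)s}$. By the same theorem, $P$ is therefore unchanged on $[0,s]$ if $z$ is reset to a constant in the disc at time $t-s$. We use this twice.

First, reset $z$ to $0$ at time $t-1$. Picard iteration represents the new solution as the Fourier transform of an integrable function, whose primitive is $P$ on $[0,1]$. Its $L^1$ norm is majorized by the solution of $\dot n=H(1+n^2)/2$ with $n(t-1)=0$. Hence
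\be
|P(s)|\le\tan Q\qquad(s\le1).
\label{P1}
\ee

Second, for $s\ge1$, reset $z$ to $1$ at time $\max(t-s,0)$, and call the new phase $\hat\theta$. Plancherel's identity, followed by a contour integration with a half residue at the origin, gives
\beqn
\int_0^s(1-P)^2ds'&\le&\frac1\pi\int\frac{1-\cos\hat\theta(t;\omega)}{\omega^2}\,d\omega=\partial_\omega\hat\theta(t;0)\nonumber\\
&=&\int_0^{\min(s,t)}\exp\Big(-\int_{t-s'}^tH\Big)ds'\le1+(s-1)e^{-2Q}.\nonumber
\eeqn
Since $2P\ge1-(1-P)^2$, we get
\be
\int_0^sP\,ds'\ge\frac12(s-1)(1-e^{-2Q})\qquad(s\ge1).
\label{P2}
\ee

The weight $w$ increases on $[0,1]$ and decreases afterwards. Integrating Eq. (\ref{step}) by parts on $[1,\infty)$ and using Eqs. (\ref{P1}) and (\ref{P2}),
\beqn
Z_0(t)&=&\int_1^\infty|w'(s)|\int_0^sP\,ds'\,ds-\int_0^1[w(1)-w(s)]P(s)\,ds\nonumber\\
&\ge&\frac12e^{-1/2}(1-e^{-2Q})-(2e^{-1/2}-1)\tan Q .\nonumber
\eeqn
The last expression is concave in $Q$, vanishes at $Q=0$ and exceeds $0.022$ at $Q=0.8$. Consequently $Z_0(t)\ge0.02\int_{t-1}^tZ_0\,ds$. As $0.02(e^6-1)/6>1$, there is no first time at which Eq. (\ref{positive}) fails.

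We now show that there are times $t_0$ at which $m(t_0)=Z_0(t_0)$ and this value is arbitrarily small. The derivation of Eq. (\ref{kurineq}) applies to $Z_0$ with any $0<\epsilon\le1$, with $\eta_j=0$ and without sampling error. It gives $h^4\le C[\epsilon+\ln(2/\epsilon)/T]$, so $\langle Z_0^2\rangle_T\to0$. Since $\dot Z_0$ is bounded, $Z_0$ is then arbitrarily small on arbitrarily long intervals, and $\liminf m=0$.

While $m>Z_0$, the function $m$ decays as $e^{-\alpha t}$. The required times therefore exist unless $Z_0=O(e^{-\alpha t})$. To exclude this, suppose $\int_{t-1}^tZ_0\,ds=O(e^{-bt})$ for some $b>0$. Equations (\ref{nonlin}) and (\ref{zbound}) with $\im\lambda>3b$ give $S=O(e^{-3bt})$. Integrating Eq. (\ref{volterra}) over $[t,\infty)$, we find
\[
\int_0^tZ_0(t-s)\int_s^\infty p(s')\,ds'\,ds=-\int_t^\infty S\,ds .
\]
As $Z_0>0$, this implies $\int_{t-1}^tZ_0\,ds=O(e^{-3bt})$. By iteration $b$ can be made arbitrarily large, contradicting Eq. (\ref{positive}).

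\medskip\noindent
{\it (iv) Integration.} Let $T$ be the time at which Eq. (\ref{thm2}) is to be proved. From now on, constants may depend on $M$. The function $Y=\rho^{-2}$ is the increasing solution of
\[
\dot Y=1/c-2c\Delta Y,\qquad Y(0)=0 .
\]
For $\Delta t\ge-M-1$, $\dot Y$ is bounded and $1/Y$ is comparable to $|\Delta|+1/t$. A small $E_2$ thus means that $|\Delta|$ and $1/T$ are small. By Eq. (\ref{closed}), we may take $\xi_0=CT\epsilon\le CE_2Y(T)^{-3/2}$.

Fix a time $t_0$ from step (iii) with $Z_0(t_0)$ sufficiently small, and then let $E_2$ be sufficiently small. By Eq. (\ref{lipschitz}) and Gronwall's inequality, $Z$ is as close to $Z_0$ on $[0,t_0]$ as we wish. Equation (\ref{amplitude}) then gives $m(t_0)\le\frac32|a(t_0)|$. Put $y=|a|^{-2}$, and let $\hat Y$ be the time translate of $Y$ with $\hat Y(t_0)=y(t_0)$. The shift is bounded once $t_0$ is fixed, so $\hat Y(T)=Y(T)+O(1)\le2Y(T)$.

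Consider the maximal subinterval of $[t_0,T]$ starting at $t_0$ on which $m\le2|a|$ and $1/2\le y/\hat Y\le2$. There $|\Delta|\le C|a|^2$ and $D\le C|a|^3$, and Eq. (\ref{amplitude}) becomes
\[
\dot y=1/c-2c\Delta y+O\big(\hat Y^{-1}+\xi_0\hat Y^{3/2}\big).
\]
We integrate this with the kernel $e^{-2c\Delta(t-s)}$, which is bounded and whose integral over $[t_0,t]$ is at most $c\hat Y(t)$. For the first error term we use $1/Y(s)\le C(|\Delta|+1/s)$ and split the integral where the shifted time equals $\hat Y(t)$. The result is
\be
|y/\hat Y-1|\le C\big(\hat Y^{-1}\ln\hat Y+\xi_0\hat Y^{3/2}\big),
\label{yerror}
\ee
with $C$ independent of $t_0$. By our choices, the right side is below $1/4$.

Furthermore, $|\dot a|\le C|a|^3\le\alpha|a|$ and $|Z|\le\frac32|a|$. So $e^{\alpha t}|a|$ is non-decreasing, and $m\le\frac32|a|$. Neither condition defining the interval can be saturated, so it extends to $T$. Equation (\ref{yerror}) at $T$, together with $R=|a|[1+O(|a|^2)]$, proves Eq. (\ref{thm2}). \hfill$\square$

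\subsection{The first order in $1/k$}
\label{sec:first}

We now ask how the sparse network begins to depart from Eq. (\ref{rho}). Unlike the preceding results, what follows is a perturbative calculation without bounds on the remainders. We take $N\to\infty$, extract the coefficient of $1/k$ at fixed time, and evaluate it for late times near the transition.

The graph is locally a tree, so we use the cavity construction \cite{metz}. If a node is removed, its neighbors are a Poisson number of independent copies of a typical oscillator. Their field $K\sum_le^{i\phi_l}$ has mean $H=JZ$, and its $n$th cumulants are $kK^n$ times the $n$th moments of $e^{i\phi}$. To order $1/k$, only $n=2$ has to be added to the mean. If the node is restored, it exerts the field $Ke^{i\phi}$ on each neighbor. Their total response returns to it as the reaction field
\be
H_{\rm r}=\frac{J^2}kF'[H]\,e^{i\phi},
\label{reaction}
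\ee
where $F'[H]$ is the linearization of $F$, acting on the history of $e^{i\phi}$. At this order, the noise and the reaction contribute additively to $\xi$ in Eq. (\ref{closed}).

Near the transition, $H$ varies on the time scale $H^{-2}$, which is long compared with the locking time $H^{-1}$. We therefore evaluate $\xi$ adiabatically, for a constant real field $H=h$ and with the drifting oscillators in their stationary distribution. Iterating Eq. (\ref{duhamel}) gives, at late times,
\beqn
\fl
F[H](t)=\frac12\int G(\tau)H(t-\tau)\,d\tau\nonumber\\
\fl\qquad
-\frac18\int G(\tau+\tau_1+\tau_2)\overline H(t-\tau)H(t-\tau-\tau_1)H(t-\tau-\tau_2)\,d\tau\,d\tau_1\,d\tau_2+\dots,
\label{series}
\eeqn
where all delays run from $0$ to $\infty$. We will need the following integrals, which are elementary in polar coordinates:
\[
I_n=\int_0^\infty\!\!\int_0^\infty x\,G(\tau)G(x+n\tau)\,dx\,d\tau=c\big(\sqrt{1+n^2}-n\big).
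\]

The noise $\zeta$ has the correlation $\langle\overline\zeta(t)\zeta(s)\rangle=(J^2/k)[G(t-s)+O(h^2)]$, while $\langle\zeta\zeta\rangle=O(h^2/k)$. The two contractions of $\overline H$ with $H$ in Eq. (\ref{series}) give
\be
\xi_{\rm noise}=-\frac{J^2h}{4k}I_1+O(h^3/k).
\label{xi0}
\ee

The reaction adds the torque $\im(H_{\rm r}e^{-i\phi})$ to $\dot\phi=\omega-h\sin\phi$. The first term of Eq. (\ref{series}) contributes the torque
\be
\frac{J^2}{2k}\int G(\tau)\sin[\phi(t-\tau)-\phi(t)]\,d\tau .
\label{torque}
\ee
To first order in $h$, we have $\phi(t-\tau)-\phi(t)=-\omega\tau+h\int_0^\tau\sin[\phi(t)-\omega s]\,ds$. The torque is then equivalent to shifts of the frequency and of the field,
\[
\fl
\omega_1=-\frac{J^2}{2k}\int G(\tau)\sin\omega\tau\,d\tau,\qquad
h_1=-\frac{J^2h}{2k}\,\frac i\omega\int G(\tau)\cos\omega\tau\,(1-e^{i\omega\tau})\,d\tau .
\]
We insert them in the linear response $\langle e^{i\phi}\rangle=i(h+h_1)/[2(\omega+\omega_1+i0)]$ and use $[i/(\omega+i0)]^2=\int_0^\infty xe^{i\omega x}dx$. This gives
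\be
\fl
\xi_{\rm r}^{(1)}=\frac{J^2h}{8k}\int d\tau\,G(\tau)\int d\omega\,g(\omega)(1-e^{i\omega\tau})^2\Big(\frac i{\omega+i0}\Big)^2
=\frac{J^2h}{8k}(I_0-2I_1+I_2).
\label{xi1}
\ee

These shifts are entire functions of $\omega$ and preserve the Riccati form of the equation of motion. The frequency integral can therefore be moved off the real axis, and they produce only odd powers of $h$. At order $h^2$, however, the torque contains a second harmonic of $\phi$, which breaks this structure. Its effect is dominated by $|\omega|=O(h)$, so its coefficient is needed only at $\omega=0$. There,
\[
\phi(t-\tau)-\phi(t)=h\tau\sin\phi+\frac14h^2\tau^2\sin2\phi+O(h^3),
\]
so Eq. (\ref{torque}) contains $(cJ^2h^2/8k)\sin2\phi$. In addition, varying $\overline H$ in the cubic term of Eq. (\ref{series}) gives the field $-(cJ^2h^2/16k)e^{-i\phi}$, whose torque is $(cJ^2h^2/16k)\sin2\phi$. We thus have to consider
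\be
\dot\phi=\omega-h\sin\phi+h_2\sin2\phi,\qquad h_2=\frac{3cJ^2h^2}{16k}.
\ee

Locked oscillators satisfy $\omega=h\sin\phi-h_2\sin2\phi$. To first order in $h_2$, their contribution $g(0)\int\cos\phi\,d\omega$ to $Z$ changes by
\[
-2h_2g(0)\int_{-\pi/2}^{\pi/2}\cos\phi\cos2\phi\,d\phi=-\frac43g(0)h_2 .
\]
Drifting oscillators have a density proportional to $1/|\dot\phi|$. Expanding it in $h_2$ and integrating by parts, we find
\[
\langle\cos\phi\rangle=\frac{2h_2}h\langle\cos2\phi\rangle_{h_2=0}
=-\frac{2h_2}h\left(\frac{|\omega|-\sqrt{\omega^2-h^2}}h\right)^2 .
\]
The integral of the square over $|\omega|>h$ is $2h/3$, so they contribute another $-\frac43g(0)h_2$. Since $cg(0)=1/2$, the total is
\be
\xi_{\rm r}^{(2)}=-\frac83g(0)h_2=-\frac{J^2h^2}{4k}.
\label{xi2}
\ee

By Eq. (\ref{volterra}), $\xi$ enters $\dot a$ with the factor $c$. We add Eqs. (\ref{xi0}), (\ref{xi1}) and (\ref{xi2}), and set $J=J_0$ and $h=J_0R$. Keeping the leading order in $1/k$ of each coefficient, we arrive at
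\be
\dot R=c\left[(\Delta-\Delta_c)R-\frac{16}{\pi^2k}R^2-\frac1\pi R^3\right],
\label{final}
\ee
where the threshold is shifted by
\be
\Delta_c=\frac{kK_c}{\sqrt{8/\pi}}-1=\frac{2(4\sqrt2-3-\sqrt5)}{\pi k}\approx\frac{0.268}k .
\label{shift}
\ee

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion and outlook}
\label{sec:discussion}

Theorem 2 answers, within its time window, the question of Ref. \cite{jko} about graphs of intermediate density. However slowly $k$ diverges with $N$, the decay exponent measured at $\Delta=0$ between two times of fixed ratio is $1/2+O(t^{-1}\ln t+t^{5/2}\kappa^{-1/3})$. An overshoot of finite height must therefore recede to later times at least as fast as $\kappa^{2/15}$. Theorem 1 restricts what can happen afterwards: neither a special initial state nor a slow process can sustain an order parameter appreciably above Kuramoto's value. We do not expect the powers of $\kappa$ in either theorem to be optimal.

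The direction of the departure from mean-field scaling follows from Eq. (\ref{final}). Solving it to first order in $1/k$, at $\Delta=\Delta_c$ and in the stationary state respectively, we obtain
\beqn
\delta_{\rm eff}(t)\simeq\frac12+\frac8{3\pi k}\sqrt{\frac tc}\approx\frac12+0.758\,\frac{\sqrt t}k,\label{deltaeff}\\
\beta_{\rm eff}(\Delta)\simeq\frac12+\frac4{\pi^{3/2}k\sqrt{\Delta-\Delta_c}}.
\eeqn
Both corrections are positive and, unlike ordinary corrections to scaling, they grow as the critical regime is entered. This agrees qualitatively with the rise of $\delta_{\rm eff}$ above $0.7$ and with the values $\beta_{\rm eff}=0.66$--$0.72$ reported in Ref. \cite{jko}.

It is known that a second harmonic in the coupling function \cite{daido,crawford} or an inertial term \cite{bm} makes the amplitude expansion singular. In the present case, the coupling is purely sinusoidal and of first order, and the harmonic is generated by the network. It requires links that act in both directions. On a sparse directed ER graph the reaction field (\ref{reaction}) is absent, and so is the quadratic term at this order. This prediction could be tested by simulation.

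The shift in Eq. (\ref{shift}) has the opposite sign to that of the annealed approximation, $kK_c=J_0k/(k+1)$ \cite{um}. For $k=4$ it gives $K_c\approx0.426$, compared with the annealed value $0.319$ and the numerical value $0.482$. Higher orders are evidently significant at such a small degree, where Eq. (\ref{deltaeff}) also overestimates the excess. The theorems give no quantitative information at $k=4$.

Several questions remain open. We have no lower bound on $R$ for infinite times, and we have not determined the correlation-size exponent $\overline\nu$. Nor do our results fix the limit of $\delta_{\rm eff}$ for $t\to\infty$ at fixed $k$. The first order in $1/k$ ceases to be sufficient at the latest for $t\sim k$, when the phases diffuse appreciably and neighbors with close frequencies lock to each other. Noise is known to regularize the singularity caused by a second harmonic \cite{crawford}. We therefore conjecture that this phase diffusion eventually cuts off the quadratic term and causes the descent of $\delta_{\rm eff}$ seen at the longest simulated times.

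\end{document}
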